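\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ba}{\backslash}
\newcommand{\G}{\Gamma}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\fP}{\mathfrak P}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ht}{\operatorname{Ht}}
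\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\op}{\operatorname}

\begin{document}

\title[Overgroups of tori and adelic mixing]
{Overgroups of anisotropic tori and adelic mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be the unitary group of a hermitian form over a quadratic extension $L/K$ of number fields. We prove that a Zariski dense subgroup of $\bG(K)$ which contains all the unitary reflections along one line is defined by congruence conditions at the places that do not split in $L$. This determines the subgroups of $\bG(K)$ containing the diagonal torus, and the multiplicative subgroups of a quaternion algebra containing the non-zero elements of a maximal subfield. The groups are allowed to be anisotropic. The proof combines a count of products of elements attached to many different primes with mixing on the adelic quotient of the special unitary group.
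\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\bG$ be a reductive group over a field $K$ and $\bT$ a maximal $K$-torus of $\bG$. A classical problem on linear groups asks for a description of all abstract subgroups lying between $\bT(K)$ and $\bG(K)$.

The problem was solved by Borevich \cite{Bo} for the diagonal torus of $\GL_n$, by Seitz \cite{Se} over finite fields (with some restrictions on the field), and by Djokovi\'c \cite{Dj} for compact real groups. We refer to Vavilov \cite{Va} for a survey, and to Cohen, Cuypers and Sterk \cite{CCS} for linear groups generated by split reflection tori. Platonov \cite{Pl} took up the problem over local and global fields. Over a number field a non-split torus has infinitely many overgroups, which come from congruence conditions, and the question is whether it has any others that are Zariski dense. Those in $\GL_2$ were studied by Borevich, Koibaev and Tran Ngoc Hoi (\cite{BKH}, \cite{Ko}) by means of transvections. An anisotropic group has no unipotent elements, and to our knowledge the problem has not been solved for any anisotropic semisimple group over a number field.

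In this paper we solve it for all maximal subfields of quaternion algebras, and for the diagonal tori of unitary groups in any number of variables. In place of unipotent elements we use counting and the decay of matrix coefficients.

\subsection{Reflection tori}
Let $L/K$ be a quadratic extension of number fields, with conjugation $z\mapsto \bar z$, and put $L^1=\{z\in L: z\bar z=1\}$. Let $V$ be an $L$-vector space of dimension $n$ with a non-degenerate hermitian form $h$, linear in the first variable. We regard
$$\bG=\op{U}(V,h)\quad\text{and}\quad \bG^1=\op{SU}(V,h)$$
as algebraic groups over $K$. For a vector $e$ which is anisotropic, meaning that $h(e,e)\neq 0$, the maps
$$r_e(z):y\mapsto y+(z-1)\frac{h(y,e)}{h(e,e)}\,e,\qquad z\in L^1,$$
are the $K$-points of a one-dimensional anisotropic torus $\bR_e\subset\bG$. We call it a {\it reflection torus}.

Denote by $\Sigma$ the set of places of $K$, finite or infinite, which split in $L$, and by $\A^\Sigma$ the ring of adeles with the components in $\Sigma$ omitted.

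\begin{Def}
Let $\bH$ be a $K$-group. A subgroup of $\bH(K)$ is {\rm $\Sigma$-open} if it equals $\bH(K)\cap W$ for an open subgroup $W$ of $\bH(\A^\Sigma)$.
\end{Def}

The group $\bR_e(\A^\Sigma)$ is compact, so for $n\ge 2$ it lies in many open subgroups of $\bG(\A^\Sigma)$. Our main result says that these account for all Zariski dense overgroups of $\bR_e(K)$.

\begin{Thm}\label{main}
Let $e\in V$ be anisotropic. Every Zariski dense subgroup of $\bG(K)$ which contains $\bR_e(K)$ is $\Sigma$-open. Taking closures is a bijection from the set of these subgroups to the set of open subgroups of $\bG(\A^\Sigma)$ containing $\bR_e(\A^\Sigma)$.
\end{Thm}

\subsection{Overgroups of maximal tori}
Fix an orthogonal basis of $V$ and let $\bT\subset\bG$ be the diagonal torus. A partition of the basis determines a subgroup $\bM\supset \bT$, the product of the unitary groups of the blocks.

\begin{Thm}\label{diag}
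Let $\Delta$ be a group with $\bT(K)\subset\Delta\subset\bG(K)$. There is a unique partition of the basis such that $\Delta$ normalizes $\bM$ and $\Delta\cap\bM(K)$ is a $\Sigma$-open subgroup of $\bM(K)$.
\end{Thm}

Now let $D$ be a quaternion algebra over $K$ which contains $L$. The normalizer of $L^\times$ in $D^\times$ contains $L^\times$ with index two. For $v\notin\Sigma$, let $\chi_v$ be the quadratic character of $K_v^\times$ attached to $L\otimes K_v$. Set
$$\cL=(L\otimes\A^\Sigma)^\times,\qquad
\cG^\circ=\Big\{g\in (D\otimes \A^\Sigma)^\times:\ \prod_{v\notin\Sigma}\chi_v(\Nrd g_v)=1\Big\}.$$

\begin{Thm}\label{quat}
The subgroups of $D^\times$ which contain $L^\times$ are $L^\times$, its normalizer, and the groups $D^\times\cap W$, where $W$ is an open subgroup of $\cG^\circ$ containing $\cL$. Distinct $W$ give distinct subgroups.
\end{Thm}

\subsection{A Hasse principle}
We say that a set of vectors is {\it connected} if it is not the union of two non-empty mutually orthogonal subsets.

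\begin{Cor}\label{hasse}
Let $\cE$ be a connected set of anisotropic vectors which spans $V$. An element of $\bG(K)$ belongs to the group generated by the $\bR_e(K)$, $e\in\cE$, if and only if for every $v\notin\Sigma$ it belongs to the group generated by the $\bR_e(K_v)$, $e\in \cE$.
\end{Cor}

\begin{Rmk}\rm
\begin{enumerate}
\item For the Hamilton quaternions over $\q$, Theorem \ref{quat} describes all subgroups of $\op{SO}_3(\q)$ which contain the rational rotations about one rational axis. In particular, the rational rotations about any two distinct rational axes generate a group defined by congruence conditions.
\item These results agree with the Greenberg--Shalom hypothesis, which predicts that irreducible discrete subgroups of products of simple groups over local fields, not all archimedean, are lattices \cite{BFML}. Our proofs do not use this hypothesis.
\item We do not treat arbitrary maximal tori. For example, the count below is too weak for the torus $L^1$ in $\SL_1(D)$, and for maximal subfields of division algebras of degree at least $3$.
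\end{enumerate}
\end{Rmk}

\subsection{Counting with many primes}
We prove Theorem \ref{main} by induction on $n$. Suppose that a group $\Delta$ is already known to contain a $\Sigma$-open subgroup of the unitary group of a hyperplane. At a split place with residue field of order $q$, a lattice has about $q^{n-1}$ overlattices of index $q$. The unitary group of the hyperplane reaches only about $q^{n-2}$ of them, so a factor $q$ is missing at each prime.

We recover this factor by using many primes at once. There are $k\asymp x/\log x$ split primes of size $x$. Elements attached to them can be multiplied in $k!$ different orders, and
$$k!=x^{k(1-o(1))}.$$
In section \ref{s-count} we insert auxiliary elements of small height so that the order can essentially be read off from the product. It follows that $\Delta$ has almost as many elements of the resulting type as $\bG(K)$ itself.

\subsection{Adelic mixing}
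It remains to show that a subgroup of almost full growth is arithmetic. In the presence of property (T) this is a familiar principle (\cite{Co}, \cite{Le}). Our induction starts at $n=2$, where the local groups do not have property (T), and we use mixing on $\bG^1(K)\ba\bG^1(\A)$ instead.

Let $n\geq 2$. To a subgroup $\G$ of $\bG^1(K)$ and a finite set $P$ of good split places we attach, in Definition \ref{alpha}, a number $\alpha_\G(P)\in[0,1]$. It is a return probability for a Hecke operator at $P$ acting on $\G\ba\bG^1(\A)$. Let $q_P$ be the product of the orders of the residue fields at $P$.

\begin{Thm}[Growth criterion]\label{crit}
There is $c_0>0$ with the following property. Let $\G$ be a subgroup of $\bG^1(K)$, and let $P$ and $Q$ be disjoint finite sets of good places such that
$$\alpha_\G(P)^2>c_0^2\, q_P^{-1/3}\quad\text{and}\quad \alpha_\G(Q)>q_Q^{-1/3}.$$
Then for some $v\in Q$, $\G$ contains a subgroup of finite index in the group of elements of $\bG^1(K)$ that are integral at all finite places other than $v$.
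\end{Thm}

The proof estimates a fourfold product of translates of one function in two ways, using positivity at $Q$ and mixing at $P$.

\subsection{Organization of the paper}
Section \ref{s-notation} contains notation and facts about approximation and the congruence subgroup property. Theorem \ref{crit} is proved in section \ref{s-mixing}, and its hypotheses are verified in section \ref{s-count}. We prove Theorem \ref{main} in section \ref{s-dense}. In section \ref{s-over} we deduce Theorems \ref{diag} and \ref{quat} and Corollary \ref{hasse}.

\section{Notations and Preliminaries}\label{s-notation}
Let $R_\infty$ be the set of archimedean places of $K$. For a finite place $v$, let $q_v$ be the order of the residue field and $\varpi_v$ a uniformizer. A superscript $P$, as in $\A^P$ or $g^P$, means that the components at a set $P$ of places are omitted. For $P$ finite we write $\bG^1_P=\prod_{v\in P}\bG^1(K_v)$.

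\subsection{}
By the strong approximation theorem \cite[Theorem 7.12]{PR}, $\bG^1(K)$ is dense in $\bG^1(\A^P)$ as soon as $P$ meets $\Sigma$.

\begin{Lem}\label{dense}
\begin{enumerate}
\item $L^\times$ is dense in $\cL$.
\item $\bR_e(K)$ is dense in $\bR_e(\A^\Sigma)$, and $\bG(K)$ is dense in $\bG(\A^\Sigma)$.
\item Let $\bH$ be a $K$-group with $\bH(K)$ dense in $\bH(\A^\Sigma)$. If a subgroup $\Delta\subset\bH(K)$ contains a $\Sigma$-open subgroup, then its closure $\overline\Delta$ is open and $\Delta=\bH(K)\cap\overline\Delta$.
\end{enumerate}
\end{Lem}
\begin{proof}
A unitary character of $\cL$ which is trivial on $L^\times$ defines an idele class character $\chi$ of $L$ which is trivial at all places above $\Sigma$. All but finitely many of the other primes of $L$ have degree two over $K$. Hence the Hecke $L$-function of $\chi$, like $\zeta_L$, has a pole at $s=1$. So $\chi=1$, which proves (1).

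By Hilbert's Theorem 90, the continuous map $z\mapsto r_e(z/\bar z)$ from $\cL$ to $\bR_e(\A^\Sigma)$ has dense image. This gives the first part of (2). The second follows from $\bG=\bG^1\rtimes\bR_e$ and strong approximation.

If $\Delta\supset\bH(K)\cap W$ with $W$ open, then $\overline\Delta\supset W$. Therefore $\overline\Delta=\Delta W$, and (3) follows.
\end{proof}

\subsection{}\label{direction}
Assume $n\ge 2$. Fix a lattice $\cM\subset V$ over the ring of integers of $L$. For finite $v$, let $U_v$ be the stabilizer in $\bG(K_v)$ of the completion $\cM_v$, and put $U^1_v=U_v\cap\bG^1(K_v)$.

We call $v$ {\it good} if it is finite and split, $\cM_v$ is self-dual, and $q_v\ge 3^6$. For each good $v$ we fix one of the two primes $\fP$ of $L$ above it. The action on $V_\fP$ identifies
$$\bG(K_v)=\GL(V_\fP),\qquad \bG^1(K_v)=\SL(V_\fP),\qquad U_v=\GL(\cM_\fP).$$
The lattice $\cM_\fP$ has $N_v=(q_v^n-1)/(q_v-1)$ overlattices of index $q_v$, and $U_v^1$ permutes them transitively. Let $\cD_v$ be the set of $g\in\bG(K_v)$ such that $g\cM_\fP$ is one of them. The {\it direction} of $g\in\cD_v$ is the line
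$$d_v(g)=\varpi_v\, g\cM_\fP/\varpi_v\cM_\fP\ \subset\ \cM_\fP/\varpi_v\cM_\fP .$$
Clearly
\begin{equation}\label{equiv}
d_v(sgs')=s\,d_v(g)\quad\text{for } s,s'\in U_v .
\end{equation}

\subsection{}
Let $\tau=\prod_v\tau_v$ be the Haar measure on $\bG^1(\A)$ for which
$$X=\bG^1(K)\ba\bG^1(\A)$$
has volume one, where $\tau_v(U_v^1)=1$ for finite $v$. We use the same letter for the product measure on $\bG^1(\A^P)$.

For finite $v$ and $g\in\bG(K_v)$, put $\|g\|_v=q_v^j$, where $j\ge 0$ is minimal with $\varpi_v^jg^{\pm1}\cM_v\subset\cM_v$. For $v\in R_\infty$, let $\|g\|_v$ be the larger of the operator norms of $g$ and $g^{-1}$ with respect to a fixed norm on $V\otimes K_v$. The heights
$$\Ht(g)=\prod_v\|g_v\|_v,\qquad \Ht^P(g)=\prod_{v\notin P}\|g_v\|_v$$
are submultiplicative on $\bG(\A)$. The elements of $\bG^1(K_v)$ of norm $q_v^j$ fill at most $q_v^{8n^2j}$ cosets of $U_v^1$, and archimedean norm balls have polynomial volume growth. So a large negative power of $\Ht$ is integrable on $\bG^1(\A)$. Hence there is $c_1>0$ such that
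\begin{equation}\label{volume}
\tau\{g\in\bG^1(\A^P):\Ht^P(g)\le B\}\le B^{c_1}
\end{equation}
for all $B\ge 2$ and all finite sets $P$ of finite places.

\subsection{}
The next lemma is a standard fact about linear groups (compare \cite{CCS}).

\begin{Lem}\label{zariski}
If $\cE$ is a connected set of anisotropic vectors which spans $V$, then the groups $\bR_e(K)$, $e\in\cE$, generate a Zariski dense subgroup of $\bG$.
\end{Lem}
\begin{proof}
Over $\bar K$ we have $\bG=\GL(V\otimes_L\bar K)$. The Lie algebra $\mathfrak g$ of the Zariski closure contains the orthogonal projection $p_e$ onto the line of $e$, for each $e\in\cE$. A $\mathfrak g$-invariant subspace either contains $e$ or lies in $\ker p_e$. Since $\cE$ is connected and spans $V$, it follows that $\mathfrak g$ acts irreducibly.

Fix $e\in \cE$, and let $E$ and $F$ be the image and the kernel of $p_e$. The algebra $\mathfrak g$ is graded by the eigenvalues of $\op{ad}p_e$, so the subspace $E+(\mathfrak g\cap\op{Hom}(E,F))E$ is invariant. Thus $\mathfrak g\supset\op{Hom}(E,F)$, and dually $\mathfrak g\supset\op{Hom}(F,E)$. These two spaces and $p_e$ generate $\mathfrak{gl}_n$.
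\end{proof}

\subsection{}
For a set $S$ of places, put
$$\Lambda(S)=\{\gamma\in\bG^1(K):\gamma\in U_w\text{ for all finite }w\notin S\}.$$
We need the congruence subgroup property for the infinite set $S=\Sigma$.

\begin{Thm}[Prasad--Rapinchuk]\label{csp}
Every subgroup of finite index in $\Lambda(\Sigma)$ contains a principal congruence subgroup of $\Lambda(\Sigma)$. In particular it is $\Sigma$-open in $\bG^1(K)$.
\end{Thm}

This is a case of the result of \cite{PrR} on generalized arithmetic progressions; see also \cite[Theorem 1.1]{Ra}. It applies because $\Sigma\cup R_\infty$ contains all places which split in $L$, the group $\bG^1$ is an inner form over $L$, and $\bG^1$ is isotropic at each place in $\Sigma$. It also requires the Margulis--Platonov property of $\bG^1$, which is known for these groups \cite[Chapter 9]{PR}.

\section{Adelic Mixing and the growth criterion}\label{s-mixing}
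In this section $n\ge 2$. We write $\rho$ for right regular representations.

\subsection{Bounds for averaging operators}
Let $v$ be good and put
$$b_v=\op{diag}(\varpi_v^{-1},1,\dots,1,\varpi_v)$$
in a basis of $\cM_\fP$. Let $L^2_0(X)$ be the space of functions of mean zero.

\begin{Thm}\label{decay}
Let $\pi$ be the representation of $\bG^1(K_v)$ on $L^2_0(X)$ or on $L^2(\bG^1(K_v))$. For all $U_v^1$-invariant unit vectors $\xi_1,\xi_2$,
$$|\langle\pi(b_v)\xi_1,\xi_2\rangle|\le 2q_v^{-1/2}.$$
\end{Thm}

By strong approximation $\pi$ has no invariant vectors. For $n\ge 3$ the theorem therefore follows from Oh's bound \cite[Theorem 1.1]{Oh}, applied to the highest root, which gives $3/q_v$. For $n=2$ the regular representation satisfies the same estimate, by the bound of Harish-Chandra. The estimate for $L^2_0(X)$ is then the Gelbart--Jacquet bound $q_v^{1/4}$ for Satake parameters \cite{GJ}, transferred to inner forms by \cite{JL}. For the formulation in terms of matrix coefficients on adelic quotients, see \cite{COU}, \cite{Cl} and \cite[\S 3.4]{GMO}. It is important for us that no condition is imposed on $\xi_1,\xi_2$ at places other than $v$.

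Let $U_v'$ be the stabilizer in $\bG^1(K_v)$ of an overlattice of $\cM_\fP$ of index $q_v$. Write $m_C$ for the normalized Haar measure on a compact open set $C$, and set
$$\mu_v=m_{U_v^1}*m_{U_v'}*m_{U_v^1}=N_v^{-1}\,m_{U_v^1}+(1-N_v^{-1})\,m_{U_v^1b_vU_v^1}.$$
This is a symmetric probability measure, and it does not depend on the overlattice. For a finite set $P$ of good places, put $\mu_P=\prod_{v\in P}\mu_v$ and $q_P=\prod_{v\in P}q_v$. Since $N_v^{-1}+2q_v^{-1/2}\le q_v^{-1/3}$, Theorem \ref{decay} gives
\begin{equation}\label{norm}
\|\rho(\mu_P)\|\le q_P^{-1/3}\quad\text{on $L^2_0(X)$ and on $L^2(\bG^1_P)$.}
\end{equation}

Fix a set $\Omega=\Omega_\infty\times\prod_{v\notin R_\infty}U_v^1$, where $\Omega_\infty$ is a compact neighborhood of the identity in $\bG^1_{R_\infty}$ which is so small that $\Omega$ injects into $X$. Then $\tau(\Omega)\le 1$. We will prove Theorem \ref{crit} with $c_0=\tau(\Omega^{-1}\Omega)$.

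\begin{Def}\label{alpha}
For a subgroup $\G$ of $\bG^1(K)$, let $Y=\G\ba\bG^1(\A)$, and let $\varphi\in L^2(Y)$ be the characteristic function of the image of $\Omega$. We set
$$\psi(g)=\langle\rho(g)\varphi,\varphi\rangle,\qquad \alpha_\G(P)=\langle\rho(\mu_P)\varphi,\varphi\rangle .$$
\end{Def}

If $\Pi$ is the projection onto the vectors invariant under $\prod_{v\in P}U_v'$, then
\begin{equation}\label{proj}
\alpha_\G(P)=\|\Pi\varphi\|^2 .
\end{equation}

\subsection{A fourfold product}
\begin{Prop}\label{box}
Let $P$ and $Q$ be disjoint finite sets of good places, and let $\nu$ be a symmetric probability measure on $\bG^1_Q$. Then
$$\int\psi^2\,d(\nu*\nu)\ \ge\ \big(c_0^{-2}\alpha_\G(P)^2-q_P^{-1/3}\big)\int\psi\,d(\nu*\nu).$$
\end{Prop}
\begin{proof}
Put $F_g=\varphi\cdot\rho(g)\varphi$. Elements $g\in\bG^1_P$ and $t\in\bG^1_Q$ commute, so
$$\langle\rho(t)F_g,F_g\rangle=\int_Y\varphi(y)\varphi(yg)\varphi(yt)\varphi(ygt)\,dy=\langle\rho(g)F_t,F_t\rangle .$$
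Let $I$ be the integral of this quantity against $d\mu_P(g)\,d(\nu*\nu)(t)$.

We first bound $I$ from below. By the left-hand expression and convexity,
$$I=\int\|\rho(\nu)F_g\|^2\,d\mu_P(g)\ge\|\rho(\nu)\beta\|^2,\qquad\text{where }\ \beta=\varphi\cdot\rho(\mu_P)\varphi .$$
The function $\beta$ is non-negative, supported in the image of $\Omega$, and invariant under $\prod_{v\in Q}U^1_v$. Its integral is $\alpha_\G(P)$. Hence we have the pointwise inequality
$$\alpha_\G(P)\,\varphi\ \le\ \int_{(\Omega^Q)^{-1}\Omega^Q}\rho(s)\beta\;d\tau(s).$$
The operator $\rho(\nu)$ preserves positivity and commutes with these $\rho(s)$. The domain of integration has measure $c_0$. Therefore $\alpha_\G(P)\|\rho(\nu)\varphi\|\le c_0\|\rho(\nu)\beta\|$, and
\begin{equation}\label{lower}
I\ge c_0^{-2}\alpha_\G(P)^2\,\|\rho(\nu)\varphi\|^2=c_0^{-2}\alpha_\G(P)^2\int\psi\,d(\nu*\nu).
\end{equation}

For the upper bound, let $\tilde F_t$ be the sum of $F_t$ over the fibers of $Y\to X$. As $\Omega$ injects into $X$, this is the characteristic function of a subset of $X$ of measure $\psi(t)$. Since $F_t\ge 0$, we obtain from \eqref{norm}
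$$\langle\rho(\mu_P)F_t,F_t\rangle_{L^2(Y)}\le\langle\rho(\mu_P)\tilde F_t,\tilde F_t\rangle_{L^2(X)}\le\psi(t)^2+q_P^{-1/3}\psi(t).$$
Integrating over $t$ and comparing with \eqref{lower} proves the claim.
\end{proof}

\subsection{From invariant vectors to arithmetic subgroups}
The following lemma is an instance of the principle, due to Margulis \cite{Ma}, that vectors of an induced representation which are fixed by one factor give rise to continuity in the other factor.

\begin{Lem}\label{inv}
Let $v$ be good. If $L^2(Y)$ contains a non-zero $\bG^1(K_v)$-invariant vector, then $\G\cap\Lambda(\{v\})$ has finite index in $\Lambda(\{v\})$.
\end{Lem}
\begin{proof}
A suitable level set of the absolute value of the vector is an invariant subset of $Y$ of finite positive measure. Up to a null set, its preimage in $\bG^1(\A)$ is $\bG^1(K_v)\times E$, where $E\subset\bG^1(\A^{\{v\}})$ is a left $\G$-invariant Borel set. For $g\in\bG^1(\A^{\{v\}})$ put
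$$J(g)=\{\gamma\G\in\bG^1(K)/\G:\ g\in\gamma E\}.$$
Then $J(\gamma g)=\gamma J(g)$ for $\gamma\in\bG^1(K)$. The integral of $\#J$ over $X$ is the measure of our level set. So $J(g)$ is finite and non-empty for a set of $g$ of positive measure. There are only countably many finite subsets of $\bG^1(K)/\G$. Hence $J$ equals a fixed finite non-empty set $J_0$ on a set $B$ of positive measure.

Choose a symmetric open neighborhood $\mathcal N$ of the identity in $\bG^1(\A^{\{v\}})$ such that $sB\cap B\ne\emptyset$ for all $s\in\mathcal N$. Every element of $\bG^1(K)\cap\mathcal N$ preserves $J_0$. Since $\bG^1(K)$ is dense, these elements generate $\bG^1(K)\cap\langle\mathcal N\rangle$. Indeed, in a product of elements of $\mathcal N$ whose value is rational, we may move all factors but the last to nearby rational points, and adjust the last one.

The open subgroup $\langle\mathcal N\rangle$ contains the connected group $\bG^1_{R_\infty}$. Thus a subgroup of finite index in $\Lambda(\{v\})$ preserves $J_0$, and a smaller subgroup of finite index fixes a point $\gamma\G\in J_0$. The latter subgroup lies in $\gamma\G\gamma^{-1}$. Since $\gamma$ commensurates $\Lambda(\{v\})$, the lemma follows.
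\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{crit}]
By hypothesis $\epsilon=c_0^{-2}\alpha_\G(P)^2-q_P^{-1/3}$ is positive. Suppose that $\psi$ tends to zero at infinity on $\bG^1_Q$. Choose a compact set $C\subset\bG^1_Q$ outside which $\psi\le\epsilon/2$. Since $0\le \psi\le 1$, Proposition \ref{box} with $\nu=\mu_Q^{*j}$ gives
$$\mu_Q^{*2j}(C)\ \ge\ \frac\epsilon2\int\psi\,d\mu_Q^{*2j}=\frac\epsilon2\,\langle\rho(\mu_Q)^{2j}\varphi,\varphi\rangle\ \ge\ \frac\epsilon2\,\alpha_\G(Q)^{2j}$$
for all $j\ge 1$. The last step is Jensen's inequality for the spectral measure of the self-adjoint operator $\rho(\mu_Q)$, together with $\|\varphi\|\le 1$.

On the other hand, there is a non-negative matrix coefficient of $L^2(\bG^1_Q)$ which is at least $1$ on $C$. So \eqref{norm} gives $\mu_Q^{*2j}(C)\ll q_Q^{-2j/3}$, with a constant independent of $j$. For large $j$ this contradicts $\alpha_\G(Q)>q_Q^{-1/3}$.

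Hence $\psi$ does not tend to zero on $\bG^1_Q=\prod_{v\in Q}\SL_n(K_v)$. By the Howe--Moore theorem \cite{HM}, one of the factors has a non-zero invariant vector in $L^2(Y)$. Lemma \ref{inv} finishes the proof.
\end{proof}

\section{Counting products over many primes}\label{s-count}
Let $n\ge 2$ and let $u\in V$ be anisotropic. Let $\bH\subset\bG$ be the stabilizer of $u$, which is the unitary group of the hyperplane $u^\perp$. The linear form $\ell=h(\cdot,u)$ is invariant under $\bH$. Let $f_1,\dots,f_n$ be a basis of $V$ consisting of anisotropic vectors with $\ell(f_i)\ne 0$ for all $i$.

\begin{Thm}\label{count}
Let $\Delta$ be a subgroup of $\bG(K)$ which contains every $\bR_{f_i}(K)$, and suppose that $\Delta\cap\bH(K)$ is $\Sigma$-open in $\bH(K)$. Put $\G=\Delta\cap\bG^1(K)$. Then for every large $x$ there is a non-empty set $P$ of good places, with $x<q_v\le 2x$ for $v\in P$, such that
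$$\alpha_\G(P)\ge(\log x)^{-8\#P}.$$
\end{Thm}

In this section all constants may depend on $\Delta$ and on the data fixed so far, but not on $x$ or $v$. Take $x$ so large that at every place $v$ with $q_v>x$ the vectors $f_i$ form a basis of $\cM_v$, the vector $u$ lies in $\cM_v$, and $h(u,u)$, $h(f_i,f_i)$ and $\ell(f_i)$ are units. We keep the letter $\ell$ for the reduction of $\ell$ modulo $\fP$.

By the Chebotarev theorem, the number of rational primes in $(x,2x]$ which split completely in $L$ is $\asymp x/\log x$. Let $m=\lfloor\log x\rfloor$. Discard fewer than $m$ of these primes so that the number of the remaining ones is a multiple $k=bm$ of $m$. Choose one place of $K$ above each of them. This defines the set $P$. Its places are good, and
\begin{equation}\label{sizes}
\#P=k\asymp x/\log x,\qquad x^b\le e^{2k}.
\end{equation}

\subsection{Elements attached to one prime}
\begin{Lem}\label{letters}
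There is $c>0$ such that, for $x$ large and each $v\in P$, there is a set $A_v\subset\Delta\cap\bH(K)$ with $\#A_v\ge c\,q_v^{n-2}$ and the following properties.
\begin{enumerate}
\item Each $\lambda\in A_v$ lies in $\cD_v$, and in $U_w$ for all $w\in P-\{v\}$. It satisfies $\Ht^{P}(\lambda)\le c^{-1}$.
\item The directions $d_v(\lambda)$, $\lambda\in A_v$, are distinct, and $\ell$ vanishes on them.
\item All elements of $A_v$ have the same determinant.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $\Theta=\Delta\cap\bH(K)=\bH(K)\cap H$, where $H$ is the preimage in $\bH(\A)$ of an open subgroup of $\bH(\A^\Sigma)$. The group $\bH$ has no non-trivial $K$-characters, so $\bH(K)\ba\bH(\A)$ has finite volume \cite[Theorem 5.5]{PR}. Hence $\Theta\ba H$ carries an invariant probability measure. Fix a compact set $C\subset H$ whose image $\bar C$ has measure at least $2/3$. Outside a fixed finite set of places, all components of elements of $C$ lie in the groups $U_w$. We take $x$ so large that $P$ avoids this finite set.

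Let $v\in P$. The group $\bH(K_v)$ is contained in $H$. For each $g\in\bH(K_v)$, the set of $y\in\bar C$ with $yg\in\bar C$ has measure at least $1/3$. Averaging over the compact open subset $\cD_v\cap\bH(K_v)$ of $\bH(K_v)$, we find $s\in C$ such that $sg\in\Theta C$ for at least one third of the $g$ in this subset. Each such $g$ yields an element
$$\lambda=s\,g\,s'^{-1}\in\Theta,\qquad s'\in C.$$
It satisfies (1), and $d_v(\lambda)=s_v\,d_v(g)$ by \eqref{equiv}.

As $g$ runs over $\cD_v\cap\bH(K_v)$, the direction $d_v(g)$ is uniformly distributed among the lines in the kernel of $\ell$. There are at least $q_v^{n-2}$ such lines, and $s_v$ permutes them. So we obtain at least $q_v^{n-2}/3$ elements satisfying (1) and (2).

The quotient of the determinants of two of them is a unit above $v$. It therefore lies in a compact set of ideles which does not depend on $v$. This set contains only finitely many elements of $L^1$, and (3) follows from the pigeonhole principle.
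\end{proof}

\subsection{Moving directions off a hyperplane}
\begin{Lem}\label{move}
For $x$ large there is a set $\cZ\subset\Delta$ with $\#\cZ\le x^n$ such that:
\begin{enumerate}
\item each $g\in\cZ$ lies in $U_v$ for all $v\in P$, and $\Ht(g)\le x^{O(1)}$;
\item for any $P'\subset P$ and any lines $d_v\subset\cM_\fP/\varpi_v\cM_\fP$, $v\in P'$, there is $g\in\cZ$ such that $\ell$ vanishes on none of the lines $g\,d_v$.
\end{enumerate}
\end{Lem}
\begin{proof}
Fix an algebraic integer $\theta\in L-K$. For integers $1\le a\le x$ put $z_a=(a+\theta)/(a+\bar\theta)\in L^1$. Each of the $2k$ primes of $L$ above $P$ has residue characteristic greater than $x$, so it divides $a+\theta$ for at most one $a$. Let $Z$ be the set of $z_a$ for the remaining values of $a$. Its elements are units above $P$. The identity
$$z_a-z_{a'}=\frac{(a-a')(\bar\theta-\theta)}{(a+\bar\theta)(a'+\bar\theta)}$$
shows that, for $x$ large, they are distinct modulo each prime above $P$. By \eqref{sizes}, $x/2\le \#Z\le x$. Define
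$$\cZ=\{r_{f_1}(\zeta_1)\cdots r_{f_n}(\zeta_n):\ \zeta_1,\dots,\zeta_n\in Z\}.$$
The denominators and the archimedean absolute values of $z_a^{\pm 1}$ are bounded by a fixed power of $x$, so (1) holds.

Let $y$ be a non-zero vector on the line $d_v$. The value of $\ell$ at $r_{f_1}(\zeta_1)\cdots r_{f_n}(\zeta_n)y$ is a polynomial over the residue field in the variables $\zeta_i-1$. It has degree at most $n$, and its linear part is
$$\sum_{i=1}^n(\zeta_i-1)\,\frac{h(y,f_i)}{h(f_i,f_i)}\,\ell(f_i).$$
The forms $h(\cdot,f_i)$ are a basis of the dual of $\cM_\fP$, so this polynomial is non-zero. By the Schwartz--Zippel lemma it vanishes on a proportion at most $2n/x$ of $Z^n$. Since $2nk/x<1$ for large $x$, some point of $Z^n$ works for all $v\in P'$.
\end{proof}

\subsection{Construction of the products}
\begin{Prop}\label{words}
For $x$ large there is a set $\cW\subset\Delta$ with
$$\#\cW\ge(\log x)^{-3k}\,q_P^{\,n-1}$$
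whose elements all have the same determinant, lie in $\cD_v$ for every $v\in P$, and satisfy $\Ht^P\le e^{O(k)}$.
\end{Prop}
\begin{proof}
Fix a total order on $P$. By a {\it datum} we mean an ordered partition $(P_1,\dots,P_b)$ of $P$ into sets of size $m$, together with a choice of $\lambda_v\in A_v$ for each $v\in P$. Given a datum, let $\sigma_j$ be the product of the $\lambda_v$, $v\in P_j$, in increasing order. We define
$$w_0=1,\qquad w_j=\sigma_j\,g_j\,w_{j-1}\quad(1\le j\le b),$$
with $g_j\in\cZ$ chosen as follows.

At a place $v\in P$, every factor other than $\lambda_v$ lies in $U_v$. So $w_{j-1}\in\cD_v$ for $v\in P_1\cup\dots\cup P_{j-1}$, and $w_{j-1}\in U_v$ for the other $v\in P$. By Lemma \ref{move} we can choose $g_j$ such that $\ell$ vanishes on none of the lines $g_j\,d_v(w_{j-1})$, $v\in P_1\cup\dots\cup P_{j-1}$.

We claim that
\begin{equation}\label{decode}
P_j=\{v\in P:\ w_j\in\cD_v\text{ and $\ell$ vanishes on }d_v(w_j)\}.
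\end{equation}
If $v\in P_j$, then $d_v(w_j)=s\,d_v(\lambda_v)$ by \eqref{equiv}, where $s\in\bH(K)$ is the part of $\sigma_j$ preceding $\lambda_v$. As $s$ preserves $\ell$, the form $\ell$ vanishes on this line. If $v$ lies in an earlier block, then $d_v(w_j)=\sigma_jg_j\,d_v(w_{j-1})$. As $\sigma_j$ preserves $\ell$, the form $\ell$ does not vanish on this line. If $v$ lies in a later block, then $w_j\notin\cD_v$. This proves \eqref{decode}.

Thus $w_j$ determines $P_j$. If $v$ is the first place of $P_j$, then $d_v(w_j)=d_v(\lambda_v)$, which determines $\lambda_v$ by Lemma \ref{letters}(2). Multiplying by $\lambda_v^{-1}$ on the left and repeating, we recover all factors of $\sigma_j$. If $g_j$ is known, we recover $w_{j-1}$ as well. By descending induction, $w_b$ and $(g_1,\dots,g_b)$ determine the datum.

Some sequence $(g_1,\dots,g_b)$ occurs for a proportion at least $x^{-nb}$ of all data. Let $\cW$ be the set of the corresponding elements $w_b$. They have the same determinant by Lemma \ref{letters}(3). By \eqref{sizes},
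$$\#\cW\ \ge\ x^{-nb}\,\frac{k!}{(m!)^b}\,c^k\,q_P^{\,n-2}\ \ge\ \Big(\frac{c\,k}{e^{2n+1}\,m\cdot 2x}\Big)^k q_P^{\,n-1}.$$
The quantity in parentheses is $\gg(\log x)^{-2}$, which gives the stated bound. Finally $\Ht^P(w_b)\le c^{-k}x^{O(b)}=e^{O(k)}$.
\end{proof}

\subsection{From counting to matrix coefficients}
We now apply the usual unfolding (\cite{EM}, \cite{GMO}) in the reverse direction, to bound a matrix coefficient from below.

\begin{proof}[\bf Proof of Theorem \ref{count}]
Fix $w_*\in\cW$, and for $v\in P$ let $U_v'=w_*U_v^1w_*^{-1}$. This is the stabilizer of the overlattice $w_*\cM_\fP$. Put $\Omega'=w_*\Omega w_*^{-1}$. Conjugation by $w_*$ preserves $\bG^1(K)$ and each $\tau_v$. So $\Omega'$ injects into $X$, and the characteristic function $\varphi'\in L^2(Y)$ of its image has norm at most $1$.

For $g\in\bG^1(\A^P)$, the vector $\rho(g)\varphi'$ is invariant under $\prod_{v\in P}U_v'$. Hence, by \eqref{proj},
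\begin{equation}\label{unfold}
\alpha_\G(P)^{1/2}\ \ge\ \langle\rho(g)\varphi',\varphi\rangle=\sum_{\gamma\in\G}\tau(\Omega g\cap\gamma\Omega').
\end{equation}
We keep only the terms $\gamma=ww_*^{-1}$ with $w\in\cW$. These have determinant one, so they belong to $\G$.

For $v\in P$, the set $U_v^1\cap\gamma U_v'$ consists of the elements of $U_v^1$ which carry $w_*\cM_\fP$ to $w\cM_\fP$. Its measure is $N_v^{-1}\ge q_v^{1-n}/2$. Away from $P$, the function
$$g\mapsto\tau\big(\Omega^Pg\cap\gamma\,\Omega'^P\big)$$
on $\bG^1(\A^P)$ has integral $\tau(\Omega)^2$. Its support lies in $(\Omega^{-1}w\Omega w_*^{-1})^P$. By Proposition \ref{words}, all these supports lie in one ball $\mathcal B=\{\Ht^P\le e^{O(k)}\}$, and $\tau(\mathcal B)\le e^{O(k)}$ by \eqref{volume}. Integrating \eqref{unfold} over $\mathcal B$, we get
$$\alpha_\G(P)^{1/2}\ \ge\ \frac{\tau(\Omega)^2\,\#\cW}{\tau(\mathcal B)\,2^k\,q_P^{\,n-1}}\ \ge\ (\log x)^{-4k}$$
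for large $x$.
\end{proof}

\begin{Cor}\label{arith}
Under the hypotheses of Theorem \ref{count}, there is a good place $v$ such that $\G\cap\Lambda(\{v\})$ has finite index in $\Lambda(\{v\})$.
\end{Cor}
\begin{proof}
Let $P$ and $Q$ be the sets given by Theorem \ref{count} for $x$ and for $2x$. They are disjoint, and $q_P\geq x^{\#P}$, $q_Q\geq x^{\#Q}$. So for large $x$ they satisfy the hypotheses of Theorem \ref{crit}.
\end{proof}

\section{Zariski dense overgroups of a reflection torus}\label{s-dense}
We first pass from one split place to all of them. The argument is of the kind used by Venkataramana \cite{Ve} and by Lubotzky and Zimmer \cite{LZ} for overgroups of arithmetic groups.

\begin{Lem}\label{allplaces}
Let $\Delta$ be a subgroup of $\bG(K)$ which contains $\bR_e(K)$ and $\bR_{e'}(K)$, where $e$ and $e'$ span a non-degenerate plane. Put $\G=\Delta\cap\bG^1(K)$. If $\G\cap\Lambda(\{v\})$ has finite index in $\Lambda(\{v\})$ for some good $v$, then $\Delta$ is $\Sigma$-open.
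\end{Lem}
\begin{proof}
Let $\G_0=\G\cap\Lambda(\Sigma)$, and let $C$ be its closure in $\bG^1(\A^{R_\infty\cup\{v\}})$. By strong approximation, the closure of $\Lambda(\{v\})$ in this group is $\prod_{w\neq v}U_w^1$. The group $C$ contains a closed subgroup of finite index in this product, so $C$ is open.

We show that $\G_0$ is unbounded at every finite place $w\in\Sigma$. Consider the $z\in L^1$ for which $r_e(z)$ and $r_{e'}(z)$ preserve $\cM$ at all finite places outside $\Sigma$. Since $\bR_e(\A^\Sigma)$ is compact, they form a subgroup of finite index in $L^1$, and this subgroup is unbounded at $w$. For such $z$ the element $r_e(z)r_{e'}(z)^{-1}$ belongs to $\G_0$. Its trace is
$$n+(z+z^{-1}-2)\Big(1-\frac{h(e,e')h(e',e)}{h(e,e)h(e',e')}\Big).$$
The last factor is non-zero because the plane is non-degenerate. So these traces are unbounded at $w$.

Now let $w\in\Sigma$ be finite and different from $v$. The projection of $C$ to $\bG^1(K_w)=\SL_n(K_w)$ is open and unbounded. By a theorem of Tits \cite{Pr}, proper open subgroups of $\SL_n(K_w)$ are bounded, so the projection is surjective. Then $C\cap\bG^1(K_w)$ is an open normal subgroup of $\bG^1(K_w)$, and hence is the whole group.

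As this holds for all such $w$, and the remaining factors of the closure of $\Lambda(\Sigma)$ are compact, $\Lambda(\Sigma)\cap C$ has finite index in $\Lambda(\Sigma)$. By the density of $\G_0$ in $C$,
$$\Lambda(\Sigma)\cap C\subset\G_0\,\Lambda(\{v\}).$$
The right-hand side is a finite union of cosets of $\G_0$. Therefore $\G_0$ has finite index in $\Lambda(\Sigma)$.

By Theorem \ref{csp} and Lemma \ref{dense}(3), the closure $W^1$ of $\G$ in $\bG^1(\A^\Sigma)$ is open, and $\G=\bG^1(K)\cap W^1$. The group $W^1$ is normalized by $\bR_e(K)$, and hence by $\bR_e(\A^\Sigma)$. So $W=W^1\rtimes\bR_e(\A^\Sigma)$ is an open subgroup of $\bG(\A^\Sigma)$, and
$$\bG(K)\cap W=\G\cdot\bR_e(K)=\Delta.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\Delta$ be Zariski dense and contain $\bR_e(K)$. For $\delta_1,\dots,\delta_n\in\Delta$ put $e_i=\delta_ie$, so that $\bR_{e_i}(K)\subset\Delta$. The entries and the leading principal minors of the Gram matrix $(h(e_i,e_j))$ are regular functions on $\bG^n$. None of them vanishes identically, because over $\bar K$ the group $\bG=\GL_n$ is transitive on pairs of a vector and a covector with a given non-zero pairing. We may therefore choose the $\delta_i$ so that all of them are non-zero.

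Then $V_j=Le_1+\dots+Le_j$ is non-degenerate of dimension $j$. Let $\bG_j$ be its unitary group, acting trivially on $V_j^\perp$. We prove by induction that $\Delta_j=\Delta\cap\bG_j(K)$ is $\Sigma$-open in $\bG_j(K)$. For $j=1$ we have $\Delta_1=\bG_1(K)$.

Let $j\ge 2$, and let $u$ span the orthogonal complement of $V_{j-1}$ in $V_j$. It is anisotropic, and its stabilizer in $\bG_j$ is $\bG_{j-1}$. Put $f_j=e_j$ and
$$f_i=r_{e_i}(-1)\,e_j=e_j-2\,\frac{h(e_j,e_i)}{h(e_i,e_i)}\,e_i\qquad(i<j).$$
These vectors are anisotropic and form a basis of $V_j$. They satisfy $h(f_i,u)=h(e_j,u)\ne0$, and $\bR_{f_i}(K)\subset\Delta_j$. So Corollary \ref{arith} applies to $\Delta_j\subset\bG_j(K)$. Lemma \ref{allplaces}, with the vectors $e_1$ and $e_2$, then shows that $\Delta_j$ is $\Sigma$-open.

The case $j=n$ is the first assertion of the theorem. The second follows from Lemma \ref{dense}, since an open subgroup of $\bG(K_v)$ is Zariski dense.
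\end{proof}

\section{Overgroups of maximal tori}\label{s-over}
\subsection{Unitary groups}
\begin{proof}[\bf Proof of Theorem \ref{diag}]
Let $\cE$ be the set of anisotropic vectors $e$ with $\bR_e(K)\subset\Delta$. It is invariant under $\Delta$ and contains the given orthogonal basis. Join two vectors of $\cE$ if they are not orthogonal. Every connected component of this graph contains a basis vector, and is orthogonal to the basis vectors which it does not contain. So the components span the blocks $V_1,\dots,V_s$ of a partition of the basis.

The group $\Delta$ permutes these blocks, and thus normalizes $\bM=\prod_i\op{U}(V_i)$. By Lemma \ref{zariski} and Theorem \ref{main}, it meets each $\op{U}(V_i)(K)$ in a $\Sigma$-open subgroup. Hence $\Delta\cap\bM(K)$ is $\Sigma$-open by Lemma \ref{dense}. For uniqueness, note that any $\bM$ as in the theorem has finite index in its normalizer, and so is the identity component of the Zariski closure of $\Delta$.
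\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{hasse}]
Let $\Delta$ be the group generated by the $\bR_e(K)$, $e\in\cE$. By Lemma \ref{zariski} and Theorem \ref{main}, $\Delta=\bG(K)\cap W$ for an open subgroup $W$ which contains every $\bR_e(\A^\Sigma)$. Suppose that $g\in\bG(K)$ satisfies the local conditions. Then each single component $g_v$, $v\notin\Sigma$, lies in $W$. The finite products of these components converge to $g$ in $\bG(\A^\Sigma)$, and $W$ is closed. So $g\in W$, and hence $g\in\Delta$. The converse is clear.
\end{proof}

\subsection{Quaternion algebras}
Write $D=L\oplus Lj$, where $jz=\bar zj$ for $z\in L$. The normalizer of $L^\times$ is $L^\times\cup L^\times j$. We view $V=D$ as a left $L$-vector space, and let $h(y,y')$ be the $L$-component of $y\,\overline{y'}$, where the bar denotes the standard involution of $D$. This is a non-degenerate hermitian form with $h(y,y)=\Nrd y$.

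For $z\in L^\times$ and $\gamma\in D^\times$ with $z\bar z=\Nrd\gamma$, the map
$$[z,\gamma]:y\mapsto z\,y\,\gamma^{-1}$$
belongs to $\bG(K)$ and has determinant $z/\bar z$. The map $\gamma\mapsto[1,\gamma]$ identifies the algebraic group $\SL_1(D)$ with $\bG^1$. We write $D^1=\bG^1(K)$ and $\cG=(D\otimes\A^\Sigma)^\times$.

\begin{proof}[\bf Proof of Theorem \ref{quat}]
Let $\Delta\subset D^\times$ contain $L^\times$ and an element $\delta$ which does not normalize $L^\times$. Let $\Delta^\sharp\subset\bG(K)$ be the group of all $[z,\gamma]$ with $\gamma\in\Delta$.

The map $[z,\delta z\delta^{-1}]$ fixes $\delta^{-1}$ and multiplies the orthogonal vector $j\delta^{-1}$ by $z/\bar z$. By Hilbert's Theorem 90, $\Delta^\sharp$ therefore contains $\bR_{j\delta^{-1}}(K)$. In the same way it contains $\bR_j(K)$. Since $\delta\notin L\cup Lj$, the vectors $j$ and $j\delta^{-1}$ are neither proportional nor orthogonal. So $\Delta^\sharp$ is $\Sigma$-open by Lemma \ref{zariski} and Theorem \ref{main}.

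If $[z,\gamma]$ has determinant one, then $z\in K^\times$ and $[z,\gamma]=[1,\gamma/z]$. Hence $\Delta^\sharp\cap\bG^1(K)=\Delta\cap D^1$. We conclude that the closure $W^1$ of $\Delta\cap D^1$ in $\bG^1(\A^\Sigma)$ is open, and that $\Delta\cap D^1=D^1\cap W^1$.

By Lemma \ref{dense}, $W^1$ is normalized by $\cL$ and contains the elements of $\cL$ of norm one. The group $W_0=\cL W^1$ is open in $\cG$, because the local norm maps of $L/K$ are open, and are surjective on units at unramified places. It lies in the closure $\overline\Delta$ of $\Delta$.

Let $\gamma\in D^\times\cap W_0$. Then $\Nrd\gamma$ is a local norm from $L$ at every place. By the Hasse norm theorem, $\Nrd \gamma=z\bar z$ for some $z\in L^\times$. The element $z^{-1}\gamma$ lies in $D^1\cap W_0=D^1\cap W^1$, so $\gamma\in\Delta$. Thus $\overline\Delta=\Delta W_0$ is open and contains $\cL$, and $\Delta=D^\times\cap\overline\Delta$.

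It remains to check that the closure of $D^\times$ in $\cG$ is $\cG^\circ$. It is contained in $\cG^\circ$ by the reciprocity law. It contains $\cL\,\bG^1(\A^\Sigma)$, which is the common kernel of the characters $\chi_v\circ\Nrd$, $v\notin\Sigma$. Given $g\in\cG^\circ$, class field theory provides $a\in K^\times$ with $\chi_v(a)=\chi_v(\Nrd g_v)$ for all $v\notin\Sigma$. The real places at which $D$ ramifies lie outside $\Sigma$, and $a$ is positive at them. By the Hasse--Schilling theorem, $a=\Nrd\gamma$ for some $\gamma\in D^\times$. Then $\gamma^{-1}g\in\cL\,\bG^1(\A^\Sigma)$, as required.

In particular, every open subgroup $W$ of $\cG^\circ$ is the closure of $D^\times\cap W$. This proves the last assertion.
\end{proof}

\end{document}
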